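\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\Surv}{\mathsf{Surv}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tW}{\widetilde{W}}

\begin{document}

\title{Branching within branching:\\ A short proof of the Kesten--Stigum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For parasites multiplying inside a Galton--Watson population of cells, Alsmeyer and Gr\"ottrup determined when the normalized number of parasites has a nondegenerate limit. We give a short and self-contained proof of their theorem under the same hypotheses. Both directions come from one pruning of the process, whose mean is the probability that a random walk respects certain barriers. Necessity uses only this mean, and sufficiency needs in addition an elementary variance bound. No size-biased tree and no branching process with immigration is involved.
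\end{abstract}

\section{Introduction}

We first describe the host-parasite model of \cite{AG1,AG2}; see also \cite{AG3,Gr}. Let $\V$ be the Ulam--Harris tree with root $\varnothing$. The cells form a Galton--Watson tree $\T\subset\V$ with generations $\T_n$. Cell $\sfv$ has the daughters $\sfv1,\dots,\sfv N_\sfv$, where the $N_\sfv$ are iid with law $(p_k)_{k\ge0}$ and mean $\nu<\infty$.

For each $k\ge1$ we are given an $\N_0^k$-valued random vector $X^{(\bullet,k)}=(X^{(1,k)},\dots,X^{(k,k)})$ and copies $X^{(\bullet,k)}_{i,\sfv}$, $i\in\N$, $\sfv\in\V$. All these copies are independent of each other and of the $N_\sfv$. If $\sfv$ has $k$ daughters, its $i$th parasite sends $X^{(j,k)}_{i,\sfv}$ children into $\sfv j$. The numbers $Z_\sfv$ of parasites in the cells thus satisfy
\begin{equation}\label{eq:model}
Z_\varnothing=1,\qquad Z_{\sfv j}\ =\ \sum_{i=1}^{Z_\sfv}X^{(j,N_\sfv)}_{i,\sfv}\quad(\sfv\in\T,\ 1\le j\le N_\sfv),
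\end{equation}
and they make up the \emph{branching within branching process} (BwBP). We write
\[
\cZ_n:=\sum_{\sfv\in\T_n}Z_\sfv,\qquad \mu_{j,k}:=\E X^{(j,k)},\qquad \gamma:=\E\cZ_1=\sum_{j\le k}p_k\,\mu_{j,k}.
\]
Here and below, $\sum_{j\le k}$ runs over all pairs $1\le j\le k$ with $p_k>0$. The children of one parasite are called its \emph{brood}. Brood sizes are denoted by
\[
Y^{(k)}:=\sum_{j=1}^kX^{(j,k)}\qquad\text{and}\qquad Y_{i,\sfv}:=\sum_{j=1}^{N_\sfv}X^{(j,N_\sfv)}_{i,\sfv}.
\]
Let $\Surv:=\{\cZ_n>0\text{ for all }n\}$, with complement $\Ext$. Of the standing assumptions in \cite{AG2} we need the following, which keep their original labels:
\begin{description}
\item[\rm(A1)] $0<\gamma<\infty$.
\item[\rm(A2)] $\P(\cZ_1=1)<1$.
\item[\rm(A4)] With positive probability, a cell hosting two parasites has at least two daughters that contain parasites.
\item[\rm(A5)] $\P(\Surv)>0$.
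\end{description}
The two further assumptions made there, $p_1<1$ and (A3), will not be used.

Finally, let $g'_{\Lambda_0}(1)$ be the random variable obtained by choosing the pair $(j,k)$ with probability $p_k/\nu$ and returning $\mu_{j,k}$.\footnote{The introduction of \cite{AG2} misprints these weights as $kp_k/\nu$. Its computations use $p_k/\nu$; see \cite[Remark 4.5]{AG2}.} In \cite{AG2} this is the reproduction mean of an associated branching process in random environment. For us it only serves to state the result. With $0\log0:=0$, put
\begin{equation}\label{eq:kappa}
\kappa\ :=\ \sum_{j\le k}p_k\,\frac{\mu_{j,k}}{\gamma}\log\frac{\mu_{j,k}}{\gamma}\ =\ \nu\,\E\left(\frac{g'_{\Lambda_0}(1)}{\gamma}\log\frac{g'_{\Lambda_0}(1)}{\gamma}\right).
\end{equation}
Since $x\log x\ge-1/e$ and $\nu<\infty$, this is well defined in $(-\infty,\infty]$.

\section{Main result}

Let $\cF_n$ be the $\sigma$-field generated by the $N_\sfv$ and $X^{(\bullet,k)}_{i,\sfv}$ with $|\sfv|<n$. Then $W_n:=\gamma^{-n}\cZ_n$ is a nonnegative martingale of mean one. Its almost sure limit $W$ satisfies $\E W\le1$. The following is Theorem 2.5 of \cite{AG2}.

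\begin{Theorem}[Alsmeyer and Gr\"ottrup]\label{thm:main}
Assume {\rm(A1), (A2), (A4)} and {\rm(A5)}. Then $\E W\in\{0,1\}$, and $\E W=1$ holds if and only if
\begin{equation}\label{eq:cond}
\E\cZ_1\log\cZ_1<\infty\qquad\text{and}\qquad\E\left(\frac{g'_{\Lambda_0}(1)}{\gamma}\log\frac{g'_{\Lambda_0}(1)}{\gamma}\right)<0.
\end{equation}
Under \eqref{eq:cond}, $\{W>0\}=\Surv$ a.s.
\end{Theorem}

The first condition in \eqref{eq:cond} is that of Kesten and Stigum \cite{KS}. The second, which says $\kappa<0$, is of the kind found by Kahane and Peyri\`ere \cite{KP} for cascades and by Biggins \cite{Bi} for branching random walks.

The proof in \cite{AG2} adapts the size-biasing method of \cite{LPP,Ly}; see \cite{BK} for a general multitype framework. It constructs a size-biased BwBP and identifies the parasites along the spine as a branching process in random environment with immigration. It then proves a Kesten--Stigum theorem for such processes, building on Tanny's theorem \cite{Ta}. It also draws on a maximal inequality for $(W_n)_{n\ge0}$ and on the extinction-explosion results of \cite{AG1}.

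Our proof needs none of these ingredients, and it does not invoke the theorems of \cite{KS,KP,Bi}. We delete broods that are too large and cells whose expected parasite load is out of range. If \eqref{eq:cond} fails, we can prune in a way that changes nothing with high probability and yet drives the mean to zero. If \eqref{eq:cond} holds, we can prune in a way that keeps almost all of the mean and leaves an $L^2$-bounded process.

The devices behind this plan are known. Truncation of offspring numbers at a growing level, followed by a variance estimate, is the classical route to the $L\log L$ criterion \cite[Chapter II]{AH}. For a recent use of truncation, combined with a spine, see \cite{Iy}. Removing atypical paths before taking second moments is standard for branching random walks, see e.g.\ \cite{AHZ}, and is the basis of Berestycki's elementary treatment of Gaussian multiplicative chaos \cite{Be}. Lemma \ref{lem:first} is a many-to-one formula, an idea going back to \cite{KP}, and the two cases in Assertion 3 below are those of \cite{Ly,AG2}. What we add is a pruning that accommodates the dependence between parasites in a common cell and that settles both directions.

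Apart from basic martingale theory, the strong law of large numbers and the Borel--Cantelli lemma, we use three textbook facts.
\begin{description}
\item[\rm(F1)] L\'evy's zero-one law: $\P(E\,|\,\cF_n)\to\one_E$ a.s.\ for every $E\in\sigma(\bigcup_n\cF_n)$.
\item[\rm(F2)] A Galton--Watson process with offspring mean one dies out a.s., unless the offspring number equals one a.s.
\item[\rm(F3)] A random walk whose iid increments have a mean in $[0,\infty]$ and are not a.s.\ zero has $\limsup$ equal to $+\infty$ a.s.\ \cite[Section XII.2]{Fe}.
\end{description}

\section{The associated random walk}

Let $\cG:=\sigma(N_\sfv:\sfv\in\V)$. The \emph{expected load} of a cell $\sfv\in\T$ is $m_\sfv:=\E(Z_\sfv|\cG)$. By \eqref{eq:model}, $m_\varnothing=1$ and $m_{\sfv j}=m_\sfv\,\mu_{j,N_\sfv}$. Hence
\[
M_n\ :=\ \gamma^{-n}\sum_{\sfv\in\T_n}m_\sfv,\qquad n\ge0,
\]
is a second nonnegative $(\cF_n)$-martingale of mean one.

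Define the law of a pair $(A,B)$ with values in $(0,\infty)\times\N$ by
\begin{equation}\label{eq:AB}
\E f(A,B)\ =\ \frac1\gamma\sum_{j\le k}p_k\,\E\left(X^{(j,k)}f\big(\mu_{j,k},Y^{(k)}\big)\right),\qquad f\ge0.
\end{equation}
The total mass is one by the definition of $\gamma$. Let $(A_n,B_n)$, $n\ge1$, be iid copies of $(A,B)$, and let $\Pi_n:=A_1\cdots A_n$. The two quantities in Theorem \ref{thm:main} are logarithmic moments of this pair:
\begin{equation}\label{eq:moments}
\E\log B\ =\ \frac1\gamma\,\E\cZ_1\log\cZ_1\qquad\text{and}\qquad\E\log\frac A\gamma\ =\ \kappa.
\end{equation}
Assumptions (A2), (A4) and (A5) enter only through the next lemma.

\begin{Lemma}\label{lem:standing}
We have $\gamma>1$ and $\P(A=\gamma)<1$.
\end{Lemma}

\begin{proof}
Suppose $\gamma\le1$. Then $(\cZ_n)_{n\ge0}$ is a nonnegative supermartingale and so a.s.\ bounded. Moreover, $q:=\P(\cZ_1=0)>0$ by (A2). By Jensen's inequality, a cell with $z$ parasites passes on no parasite with probability $\E\big(\P(\cZ_1=0|N_\varnothing)^z\big)\ge q^z$. Thus $\P(\Ext|\cF_n)\ge q^{\cZ_n}$, which is a.s.\ bounded away from zero. By (F1), $\P(\Ext)=1$, contrary to (A5).

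Suppose $A=\gamma$ a.s., that is, $\mu_{j,k}\in\{0,\gamma\}$ whenever $p_k>0$. Then $M_n$ is the number of $\sfv\in\T_n$ with $m_\sfv>0$, and only these cells can host parasites (compare the proof of Assertion 3 in \cite{AG2}). They form a Galton--Watson process of mean one, and $\P(M_1\ge2)>0$ by (A4). So (F2) again gives $\P(\Ext)=1$.
\end{proof}

\section{The pruned branching within branching process}

\subsubsection*{Construction of the pruned process}

Fix numbers $b_n>0$ and intervals $I_n\subset[0,\infty)$. In generation $n\ge1$ we delete every brood of size greater than $b_n$, and we empty every cell whose expected load is not in $I_n$. Formally, $\tZ_\varnothing:=1$ and
\begin{equation}\label{eq:prune}
\tZ_{\sfv j}\ :=\ \one_{\{m_{\sfv j}\in I_n\}}\sum_{i=1}^{\tZ_\sfv}X^{(j,N_\sfv)}_{i,\sfv}\,\one_{\{Y_{i,\sfv}\le b_n\}}\qquad(\sfv\in\T_{n-1},\ 1\le j\le N_\sfv).
\end{equation}
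Put $\tW_n:=\gamma^{-n}\sum_{\sfv\in\T_n}\tZ_\sfv$. By induction, $\tZ_\sfv\le Z_\sfv$, and hence $\tW_n\le W_n$.

Given $\cF_n$, the sums $S_\sfv:=\sum_{j=1}^{N_\sfv}\tZ_{\sfv j}$, $\sfv\in\T_n$, are independent and satisfy
\begin{equation}\label{eq:S}
0\le S_\sfv\le b_{n+1}\tZ_\sfv\qquad\text{and}\qquad\E(S_\sfv|\cF_n)\le\gamma\tZ_\sfv.
\end{equation}
In particular, $(\tW_n)_{n\ge0}$ is a nonnegative supermartingale.

\subsubsection*{The first moment}

\begin{Lemma}\label{lem:first}
For all $n\ge1$,
\[
\E\tW_n\ =\ \P\big(\Pi_l\in I_l\text{ and }B_l\le b_l\text{ for }l=1,\dots,n\big).
\]
\end{Lemma}

\begin{proof}
Let $\sfv=j_1\dots j_n$. Split the event $\{\sfv\in\T_n\}$ according to the numbers $k_l\ge j_l$ of daughters of the ancestors $j_1\dots j_{l-1}$, $l=1,\dots,n$. The piece belonging to $(k_1,\dots,k_n)$ has probability $p_{k_1}\cdots p_{k_n}$. On this piece, $n$ applications of Wald's identity to \eqref{eq:prune} give
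\[
\E(\tZ_\sfv|\cG)\ =\ \prod_{l=1}^n\one_{I_l}(\mu_{j_1,k_1}\cdots\mu_{j_l,k_l})\;\E\left(X^{(j_l,k_l)}\one_{\{Y^{(k_l)}\le b_l\}}\right).
\]
Multiply by $\gamma^{-n}p_{k_1}\cdots p_{k_n}$ and sum over $(j_1,k_1),\dots,(j_n,k_n)$. The left side yields $\E\tW_n$. By \eqref{eq:AB}, the right side yields the stated probability.
\end{proof}

\subsubsection*{The second moment}

If $\xi_1,\dots,\xi_r$ are independent with $0\le\xi_i\le d_i$ and $\E\xi_i\le a_i$, then $\operatorname{Var}\xi_i\le\E\xi_i^2\le a_id_i$, and therefore
\begin{equation}\label{eq:var}
\E\Big(\sum_i\xi_i\Big)^2\ \le\ \Big(\sum_ia_i\Big)^2+\sum_ia_id_i.
\end{equation}
We apply this first to the parasites of one cell and then to the cells of one generation.

\begin{Lemma}\label{lem:second}
Let $\alpha>0$, $\rho:=\max(\alpha,1)$, $1\le b_0\le b_1\le\dots$ and $I_n=[\alpha^n/b_n,\,\alpha^nb_n]$. Then
\[
\sup_{n\ge0}\E\tW_n^2\ \le\ 1+\sum_{n\ge0}(n+1)\,b_{n+1}^4\left(\frac\rho\gamma\right)^n.
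\]
\end{Lemma}

\begin{proof}
\textsc{Step 1} (one cell line). We show that, for $\sfv\in\T_n$,
\begin{equation}\label{eq:line}
\E(\tZ_\sfv^2|\cG)\ \le\ (n+1)\,b_n^3\,\rho^n\,m_\sfv.
\end{equation}
Condition on $\cG$. Let $\varnothing=\sfv_0,\sfv_1,\dots,\sfv_n=\sfv$ be the ancestral line of $\sfv$, and write $m_l:=m_{\sfv_l}$ and $s_l:=\E(\tZ_{\sfv_l}^2|\cG)$. We may assume $m_l\in I_l$ for all $l\le n$, since otherwise $\tZ_\sfv=0$.

Given also $\cF_{l-1}$, the variable $\tZ_{\sfv_l}$ is a sum of $\tZ_{\sfv_{l-1}}$ independent terms with values in $[0,b_l]$ and mean at most $m_l/m_{l-1}$. By \eqref{eq:var} and $\E(\tZ_{\sfv_{l-1}}|\cG)\le m_{l-1}$,
\[
s_l\ \le\ \Big(\frac{m_l}{m_{l-1}}\Big)^2s_{l-1}+b_l\,m_l.
\]
Divide by $m_l^2$ and sum over $l$. As $s_0=m_0=1\le b_0$, we obtain
\[
s_n\ \le\ m_n\sum_{l=0}^nb_l\,\frac{m_n}{m_l}.
\]
Now \eqref{eq:line} follows from $m_n/m_l\le\alpha^{n-l}b_nb_l\le\rho^nb_n^2$.

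\smallskip\noindent
\textsc{Step 2} (one generation). By \eqref{eq:S} and \eqref{eq:var},
\[
\E(\tW_{n+1}^2|\cF_n)\ \le\ \tW_n^2+\gamma^{-2n-1}\,b_{n+1}\sum_{\sfv\in\T_n}\tZ_\sfv^2.
\]
Take expectations and use \eqref{eq:line}, $\E\sum_{\sfv\in\T_n}m_\sfv=\gamma^n$ and $\gamma>1$. This gives
\[
\E\tW_{n+1}^2\ \le\ \E\tW_n^2+(n+1)\,b_{n+1}^4\,(\rho/\gamma)^n,
\]
and it remains to sum over $n$.
\end{proof}

\section{Proof of the main result}

Theorem \ref{thm:main} is the conjunction of three assertions. In particular, the last two imply $\E W\in\{0,1\}$.

\medskip\noindent
\textsc{Assertion 1:} If $\P(W>0)>0$, then $\{W>0\}=\Surv$ a.s.

\begin{proof}
On $\{\cZ_n>0\}$, take the first cell $\sfv\in\T_n$ with $Z_\sfv\ge1$ and restart the recursion \eqref{eq:model} at $\sfv$ with a single parasite. Given $\cF_n$, this produces a copy of the BwBP, and its martingale limit is at most $\gamma^nW$. Hence, on $\Surv$, we have $\P(W>0|\cF_n)\ge\P(W>0)>0$ a.s.\ for all $n$. By (F1), $W>0$ a.s.\ on $\Surv$. On $\Ext$, clearly $W=0$.
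\end{proof}

\noindent
\textsc{Assertion 2:} If \eqref{eq:cond} holds, then $\E W=1$.

\begin{proof}
Put $\alpha:=\gamma e^{\kappa}\in(0,\gamma)$. By Lemma \ref{lem:standing}, $\rho=\max(\alpha,1)<\gamma$, so we can choose $\beta>1$ with $\beta^4\rho<\gamma$. By \eqref{eq:moments}, $\log A$ and $\log B$ are integrable and $\E\log A=\log\alpha$. The strong law of large numbers gives $n^{-1}\log(\Pi_n/\alpha^n)\to0$ and $n^{-1}\log B_n\to0$ a.s. Therefore
\[
C\ :=\ \sup_{n\ge1}\ \beta^{-n}\max\left(B_n,\ \frac{\Pi_n}{\alpha^n},\ \frac{\alpha^n}{\Pi_n}\right)\ <\ \infty\quad\text{a.s.}
\]
For $c\ge1$, prune with $b_n=c\beta^n$ and $I_n=[\alpha^n/b_n,\,\alpha^nb_n]$. By Lemma \ref{lem:second} and the choice of $\beta$, the supermartingale $(\tW_n)_{n\ge0}$ is bounded in $L^2$. So it converges a.s.\ and in $L^1$, and its limit is at most $W$. Lemma \ref{lem:first} now yields
\[
\E W\ \ge\ \lim_{n\to\infty}\E\tW_n\ =\ \P(C\le c).
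\]
Letting $c\to\infty$ gives $\E W\ge1$, and thus $\E W=1$.
\end{proof}

\noindent
\textsc{Assertion 3:} If \eqref{eq:cond} fails, then $W=0$ a.s.

\begin{proof}
By \eqref{eq:moments}, we have $\E\log B=\infty$ or $\E\log(A/\gamma)\ge0$. In the first case, $\sum_n\P(B>c\gamma^n)=\infty$ for every $c>0$, so $\sup_n\gamma^{-n}B_n=\infty$ a.s.\ by the Borel--Cantelli lemma. In the second case, $\sup_n\gamma^{-n}\Pi_n=\infty$ a.s.\ by (F3) and Lemma \ref{lem:standing}.

For $c\ge1$, prune with $b_n=c\gamma^n$ and $I_n=[0,c\gamma^n]$. In both cases Lemma \ref{lem:first} shows that $\E\tW_n\to0$. On the other hand, nothing is pruned on the event
\[
E_c\ :=\ \{W_n\le c\text{ and }M_n\le c\text{ for all }n\ge0\}.
\]
Indeed, on $E_c$ every brood in generation $n$ has size at most $\cZ_n\le c\gamma^n$, and every $\sfv\in\T_n$ has $m_\sfv\le\gamma^nM_n\le c\gamma^n$. Thus $W_n=\tW_n$ on $E_c$, and Fatou's lemma gives
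\[
\E(W\one_{E_c})\ \le\ \liminf_{n\to\infty}\E\tW_n\ =\ 0.
\]
Nonnegative martingales are a.s.\ bounded, so $\P(E_c)\to1$ as $c\to\infty$. Hence $W=0$ a.s.
\end{proof}

\section*{Glossary}

\begin{tabular}{@{}ll}
$\T_n$, $N_\sfv$ & cells of generation $n$; number of daughters of $\sfv$\\
$Z_\sfv$, $\cZ_n$ & parasites in $\sfv$; parasites in generation $n$\\
$Y_{i,\sfv}$ & brood size of the $i$th parasite in $\sfv$\\
$\nu$, $\gamma$ & mean number of daughters of a cell; mean brood size\\
$\kappa$ & the constant in \eqref{eq:kappa}\\
$m_\sfv$ & expected load of $\sfv$, given the cell tree\\
$W_n$, $M_n$ & sums of the $Z_\sfv$ and of the $m_\sfv$ over $\T_n$, divided by $\gamma^n$\\
$(A_n,B_n)$, $\Pi_n$ & iid pairs with law \eqref{eq:AB}; the product $A_1\cdots A_n$\\
$b_n$, $I_n$ & admissible brood size and range of expected loads in generation $n$\\
$\tZ_\sfv$, $\tW_n$ & pruned versions of $Z_\sfv$ and $W_n$
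\end{tabular}

\end{document}
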